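\documentclass[11pt]{amsart}
\usepackage{url, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}

\title{Short proofs for Lipschitz mixers and means on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51F30; Secondary 30L10, 54E40}
\keywords{Metric arc, Lipschitz mixer, Lipschitz mean, median, bounded turning}

\begin{document}
\baselineskip6mm

\begin{abstract}
Kovalev showed that bounded turning characterizes the metric arcs that carry a Lipschitz mixer. We reduce the existence part of this theorem to one use of the pigeonhole principle. The argument has no cases and gives the exact Lipschitz constant of the median. We also give short proofs of two companion theorems, on metric circles and on graphs of even functions.
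\end{abstract}

\maketitle

\section{Introduction}

A continuous ternary operation $\sigma$ on a metric space $X$ is called a \emph{mixer} if it obeys the majority of its arguments whenever there is one:
\begin{equation}\label{eq-absorption}
\sigma(a,a,b)=\sigma(a,b,a)=\sigma(b,a,a)=a,\qquad a,b\in X.
\end{equation}
Van Mill and van de Vel~\cite{vMvdV} introduced mixers to study absolute retracts, taking the median of three numbers as their model. Hohti~\cite{Hohti} brought them into the Lipschitz category. Our subject is the main theorem of Kovalev's paper~\cite{Kovalev}. The terms are explained in~\S\ref{sec-definitions}.

\begin{theorem}[{\cite[Theorem 1.1]{Kovalev}}]\label{thm-arc}
For a metric arc, bounded turning is equivalent to the existence of a Lipschitz mixer.
\end{theorem}

The only earlier proof we know of is the original one. To show that the median is Lipschitz, it proves that the binary minimum and maximum are Lipschitz, moving one variable and distinguishing the possible positions of the other. It then writes the median as a composition of these operations~\cite[Proposition 3.1]{Kovalev}. We keep the median and replace all of these steps by the observation that \emph{two majorities have a common member}. This handles the three variables at once and loses nothing in the constant. For the converse we repeat Kovalev's argument, which is a single estimate.

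Counting indices is a familiar way to compare order statistics of real numbers; see, e.g., \cite[Appendix A.1]{ASS}. In particular, for the usual metric on $\mathbb R$ our inequality~\eqref{eq-median} is well known (cf.~\cite[\S4]{KovalevAnti}). What matters here is that the count places both medians between a single pair of corresponding arguments, a statement that does not involve the metric.

The introduction of~\cite{Kovalev} contains two more theorems, which we prove as well.

\begin{theorem}[{\cite[Theorem 1.2]{Kovalev}}]\label{thm-circle}
For a metric circle, bounded turning is equivalent to the existence of a local Lipschitz mixer.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Kovalev}}]\label{thm-graph}
There is a Lipschitz mean on the graph $\Gamma\subset\mathbb R^2$ of every continuous even function $f\colon\mathbb R\to\mathbb R$ that increases on $(0,\infty)$.
\end{theorem}

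The case analysis behind Theorem~\ref{thm-graph} also disappears, once Kovalev's mean is written as the restriction of a piecewise linear mean on the whole plane.

The entire proof of Theorem~\ref{thm-arc} consists of Lemma~\ref{lem-continuum} and Proposition~\ref{prop-median}. Section~\ref{sec-means} treats graphs and Section~\ref{sec-circles} treats circles. Section~\ref{sec-remarks} discusses trees and best constants. The proofs of the three theorems use only elementary facts about compactness and connectedness.

\section{Definitions and a preliminary lemma}\label{sec-definitions}

As in~\cite{Kovalev}, the distance between $x,y\in X^n$ is $\sum_i d(x_i,y_i)$. A map is \emph{$L$-Lipschitz} if it multiplies distances by at most $L$. A \emph{continuum} is a nonempty compact connected set. The terms \emph{metric arc}, \emph{metric interval} and \emph{metric circle} refer to metric spaces homeomorphic to $[0,1]$, to a nondegenerate interval of $\mathbb R$, and to $S^1$, respectively.

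\begin{definition}
We say that $X$ has \emph{$C$-bounded turning} if every pair $a,b\in X$ lies in a continuum $E\subset X$ with $\diam E\le C\,d(a,b)$. \emph{Bounded turning} means that this holds for some $C$.
\end{definition}

\begin{definition}
Write $\Delta_r=\{x\in X^3\colon \diam\{x_1,x_2,x_3\}\le r\}$. A \emph{local Lipschitz mixer} is a Lipschitz map $\Delta_r\to X$, for some $r>0$, that satisfies~\eqref{eq-absorption} on its domain.
\end{definition}

\begin{definition}
An \emph{$n$-mean} is a continuous map $\mu\colon X^n\to X$ that ignores the order of its arguments and satisfies $\mu(a,\dots,a)=a$ for all $a$. A \emph{mean} is a $2$-mean.
\end{definition}

The next lemma is the argument of~\cite[Proposition 3.2]{Kovalev}, stated so that it also applies to local mixers.

\begin{lemma}\label{lem-continuum}
Let $J\subset X$ be a continuum, and let $\sigma\colon J^3\to X$ be an $L$-Lipschitz map that satisfies~\eqref{eq-absorption} on $J$. Then every pair $a,b\in J$ lies in a continuum $E\subset X$ with $\diam E\le 2L\,d(a,b)$.
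\end{lemma}

\begin{proof}
The continuum $E=\{\sigma(a,b,t)\colon t\in J\}$ contains $a=\sigma(a,b,a)$ and $b=\sigma(a,b,b)$. Each point $\sigma(a,b,t)$ is within $L\,d(a,b)$ of $\sigma(a,a,t)=a$.
\end{proof}

\section{Existence of Lipschitz mixers on arcs}\label{sec-arcs}

Order a metric interval $\Gamma$ by a homeomorphism with an interval of $\mathbb R$. For $x\in\Gamma^3$, let $\med x$ be the middle term when $x_1,x_2,x_3$ are listed in nondecreasing order. This map is symmetric, satisfies~\eqref{eq-absorption}, and is the same for both orientations of $\Gamma$.

\begin{proposition}\label{prop-median}
If a metric interval $\Gamma$ has $C$-bounded turning, then
\begin{equation}\label{eq-median}
d(\med x,\med y)\le C\max_{i} d(x_i,y_i),\qquad x,y\in\Gamma^3.
\end{equation}
\end{proposition}

\begin{proof}
Let $p=\med x$ and $q=\med y$, say with $p\le q$. At least two of the three indices satisfy $x_i\le p$, and at least two satisfy $q\le y_i$. So some index satisfies both:
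\[
x_i\le p\le q\le y_i.
\]
Every continuum containing $x_i$ and $y_i$ then contains $p$ and $q$, whence $d(p,q)\le C\,d(x_i,y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-arc}]
If the arc has $C$-bounded turning, then $\med$ is a $C$-Lipschitz mixer by~\eqref{eq-median}. If it has an $L$-Lipschitz mixer, then Lemma~\ref{lem-continuum}, applied to a subarc $J$ containing two given points, shows that it has $2L$-bounded turning.
\end{proof}

This proof applies unchanged to all metric intervals, and the mixer is symmetric. It therefore gives the more general form of the theorem in~\cite[Corollary 3.3]{Kovalev} too.

\section{Existence of Lipschitz means on graphs}\label{sec-means}

For points $z_k=(x_k,y_k)\in\mathbb R^2$, $k=1,\dots,n$, define $\mu(z_1,\dots,z_n)=(u,v)$ by
\begin{equation}\label{eq-mean}
u=\min\bigl(|x_1|,\dots,|x_n|,\ \max_k x_k\bigr),\qquad v=\min_k y_k.
\end{equation}
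This is an $n$-mean on the plane, because it is symmetric and $\min(|x|,x)=x$. It is Lipschitz, being built from absolute values, minima and maxima of real coordinates. Thus Theorem~\ref{thm-graph} follows from the case $n=2$ of the next statement.

\begin{proposition}\label{prop-mean}
If $f\colon\mathbb R\to\mathbb R$ is even and is nondecreasing on $[0,\infty)$, then its graph $\Gamma$ satisfies $\mu(\Gamma^n)\subset\Gamma$.
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_n\in\Gamma$ and $m=\min_k|x_k|$. Since $\max_k x_k\ge -m$, we have $-m\le u\le m$. But $u$ is one of the numbers $\pm x_k$, so $|u|=m$. Hence $f(u)=f(m)=\min_k f(x_k)=v$.
\end{proof}

\begin{remark}
On $\Gamma$, formula~\eqref{eq-mean} gives the same mean as~\cite[Proposition 4.4]{Kovalev}. That proposition concerns a wider class of metrics on $\mathbb R$, which we do not treat. Note that $u$ and $v$ depend only on the set $\{z_1,\dots,z_n\}$, and each is $1$-Lipschitz with respect to the Hausdorff distance. So we also recover the retractions of finite subset spaces onto $\Gamma$ from~\cite[Corollary 4.5]{Kovalev}, with Lipschitz constant at most $\sqrt2$ for all $n$ and $f$.
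\end{remark}

\section{Local Lipschitz mixers on metric circles}\label{sec-circles}

Following~\cite[Theorem 5.1]{Kovalev}, we take medians within subarcs. To join them we use the standard fact that a locally Lipschitz map on a compact metric space is Lipschitz. (Take a finite cover by open sets on which the map is Lipschitz, with Lebesgue number $\delta$. The cover handles pairs at distance less than $\delta$, and the boundedness of the image handles the rest.)

\begin{proof}[Proof of Theorem~\ref{thm-circle}]
Identify the metric circle $X$ with $S^1$ by a homeomorphism, keeping the metric $d$.

Suppose that $X$ has bounded turning, and let $H$ be an open semicircle. A continuum $E\subset X$ through $a,b\in H$ contains either the subarc $[a,b]$ of $H$ or all of $X\setminus H$. Either way,
\[
\diam[a,b]\le \frac{\diam X}{\diam(X\setminus H)}\,\diam E.
\]
So $H$ has bounded turning, and its median is Lipschitz by Proposition~\ref{prop-median}. Two open semicircles meet in an interval or not at all, so their medians agree where both are defined. We obtain a locally Lipschitz map satisfying~\eqref{eq-absorption} on $\bigcup_H H^3$. This open set contains the diagonal of the compact space $X^3$, and hence contains some $\Delta_r$. Since $\Delta_r$ is compact, the map is Lipschitz there.

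Conversely, let $\sigma\colon\Delta_r\to X$ be a local $L$-Lipschitz mixer. Cover $X$ by the interiors of arcs of diameter at most $r$, and let $\delta$ be a Lebesgue number of this cover. If $d(a,b)<\delta$, then $a,b$ lie in an arc $J$ with $J^3\subset\Delta_r$, and Lemma~\ref{lem-continuum} joins them by a continuum of diameter at most $2L\,d(a,b)$. Otherwise $X$ itself joins them, and its diameter is at most $\delta^{-1}(\diam X)\,d(a,b)$.
\end{proof}

\begin{remark}
The construction in~\cite{Kovalev} additionally controls the Lipschitz constant and $r/\diam X$ in terms of the bounded turning constant. This is not part of Theorem~\ref{thm-circle}, and our compactness argument does not provide it.
\end{remark}

\section{Remarks and a question}\label{sec-remarks}

\begin{remark}
The counting argument does not need a linear order. Let $X$ be a metric \emph{dendrite}, that is, a locally connected continuum containing no circle. We use the following standard properties (see~\cite[Chapter X]{Nadler} for background). Any $a,b\in X$ are joined by a unique, possibly degenerate, arc $[a,b]$, which lies in every continuum containing them. For $x\in X^3$, the three arcs $[x_i,x_j]$, $i<j$, have exactly one common point, denoted $\med x$.

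Suppose that $p=\med x$ and $q=\med y$ are distinct. For $i\ne j$ we have $p\in[x_i,x_j]\subset[x_i,q]\cup[x_j,q]$, so $p\in[x_i,q]$ for at least two indices. Likewise, $q\in[p,y_i]$ for at least two indices. Choose $i$ with both properties. The first gives $p\in[x_i,y_i]\cup[y_i,q]$, and the second gives $p\notin[y_i,q]$. Thus $p\in[x_i,y_i]$, and by symmetry $q\in[x_i,y_i]$. Under $C$-bounded turning this proves~\eqref{eq-median}. Together with Lemma~\ref{lem-continuum}, it extends Theorem~\ref{thm-arc} to dendrites.
\end{remark}

\begin{remark}
The constant in~\eqref{eq-median} is exact on every metric interval. Indeed, if $\med$ is $L$-Lipschitz and $a\le p\le q\le b$, then
\[
d(p,q)=d\bigl(\med(a,p,q),\med(b,p,q)\bigr)\le L\,d(a,b),
\]
so $\diam[a,b]\le L\,d(a,b)$. The least Lipschitz constant of the median therefore equals the least bounded turning constant.
\end{remark}

\begin{question}
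Given a metric arc of bounded turning, what is the least Lipschitz constant among all its mixers?
\end{question}

If $C$ is the least bounded turning constant of the arc, then the proof of Theorem~\ref{thm-arc} places the answer between $C/2$ and $C$.

\end{document}
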